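\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Znc}{\mathcal{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lco}{\Lambda^{co}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\Bord}{\mathrm{Bord}^{sig,nc}_{3,2,1}}
\newcommand{\Lincat}{\mathrm{Lincat}}
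\newcommand{\Vecfd}{\mathrm{Vec}_k}

\begin{document}

\title{Non-compact 3d TQFT from a handle slide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagiotis showed that a modular tensor category, semisimple or not, gives a
representation of the non-compact signature presentation of the 3d cobordism
2-category. We give a short proof of this theorem, for the same assignment and
over any perfect field. The adjunction and rigidity relations follow from
Schur's lemma for bimodule functors. The pivotality and modularity relations
follow from one handle slide identity. Of the integral and the cointegral we use
only the defining equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove the main theorem of \cite{Lag25}. Starting from a modular
tensor category $\cC$, that work assigns explicit values to the generators of a
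symmetric monoidal 2-category $\Bord$, the circle being sent to $\cC$. The
presentation of $\Bord$ is obtained from the signature presentation of
\cite{BDSV15} by deleting the 0-handle. In Section~\ref{construction} we prove:

\begin{theorem}[\ref{main}; {\cite[Theorem 1.1]{Lag25}}]\label{main-intro}
The assignment $\Znc$ of Section~\ref{assignment} respects all the relations, and
so defines a symmetric monoidal 2-functor $\Bord\to\Lincat$.
\end{theorem}

It is conjectured in \cite{Lag25} that $\Bord$ is equivalent to the 2-category of
non-compact 3d cobordisms with signature, in which case $\Znc$ is a once extended
non-compact TQFT. The theorem does not depend on this conjecture, and we do not
address it.

\subsection{Previous literature}

The semisimple case is due to Bartlett, Douglas, Schommer-Pries and Vicary
\cite{BDSV14,BDSV15}. Non-semisimple theories based on surgery were built in
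\cite{Lyu95b,KL01,DGGPR22}. Recently De Renzi \cite{DR26} used the extended
universal construction to obtain, over an algebraically closed field, a theory on
admissible cobordisms with circle category $\cC$. He describes its restriction to
non-compact cobordisms as conjecturally equivalent to $\Znc$.

The proof of Theorem~\ref{main-intro} in \cite{Lag25} is a computation with string
diagrams for the Hopf algebra $\F=\int^X X^\vee\otimes X$. It draws on:
\begin{enumerate}
\item Lyubashenko's equivalence between $\cC\boxtimes\cC$ and $\F$-comodules;
\item several identities linking the antipode, the integral $\Lambda$ and the
cointegral $\Lco$, including the Frobenius property of $\F$
\cite[Section 4.2]{KL01};
\item Kerler's theorem that the Hopf pairing takes integrals to cointegrals
\cite[Theorem 5]{Ker96};
\item the formula of Gainutdinov and Runkel for $\Lco$ on projective covers
\cite[Corollary 6.4]{GR20};
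\item the identity $\zeta=p_+p_-$ \cite[Corollary 4.6]{DGGPR22}.
\end{enumerate}
We assume none of these. We have no need for (2), and the parts of the other four
that we need are proved below in a few lines each.

Several ideas in our argument come from earlier work. Shimizu \cite{Shi17} treats
integrals through isomorphisms between left and right adjoints. Flake, Laugwitz
and Posur \cite[Theorem D]{FLP24} show, for a monoidal functor with a two-sided
adjoint, that the projection formula morphisms are mutually inverse exactly when
both adjunctions are adjunctions of bimodule functors. We read the rigidity
relations in the same way. That an integral allows handle slides is the basis of
\cite{Lyu95b,Vir06}. Sliding a strand over an encircling loop to prove transparency
is the classical proof of the killing property \cite{Lic93,Bru00}, and sliding two
oppositely framed unknots is the usual way to compute $p_+p_-$. Non-semisimple
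forms of these appear in \cite{Ker96,DGGPR22}. Our contribution is the reduction of
the relations of $\Bord$ to these simple mechanisms.

\subsection{Intuition and outline of the proof}

The pair of pants is sent to the tensor product $T\colon\cC\boxtimes\cC\to\cC$.
This is a functor of $\cC$-bimodule categories whose source is free on one object.
Its bimodule endomorphisms are therefore scalars, and so are those of its right
adjoint $R$. The proposed unit and counit of $R\dashv T$ turn out to be bimodule
transformations. Both triangle identities are then equalities of numbers, and they
reduce to $\Lco\Lambda=1$. The rigidity relations just restate that the unit is a
bimodule transformation, which is the handle slide property of $\Lambda$.

The generator $\mu$ enters the relations only through $\mu\mu^\dagger$, which is a
multiple of the natural endomorphism $\kappa$ of $\id_\cC$ attached to $\Lco$. The
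other side of the modularity relation encircles a strand by $\Lambda$. One handle
slide shows that this is also a multiple of $\kappa$, a second finds the scalar,
and a third shows that $\kappa$ is self-dual, which gives pivotality.

Section~\ref{setup} recalls the presentation and the algebraic background.
Section~\ref{assignment} recalls the assignment, and Section~\ref{checking}
contains the proof.

\subsection{Conventions and notation}

The field $k$ is perfect. Finite tensor categories are as in \cite{EGNO15}. In
particular they are rigid, and the unit $\one$ is simple with $\End(\one)=k$. We
suppress associators and unitors, write $XY$ for the tensor product of objects, and
write $X$ for $\id_X$. Juxtaposition of morphisms is composition, and binds more
tightly than $\otimes$. The duality morphisms are $\ev_X\colon X^\vee X\to\one$ and
$\coev_X\colon\one\to XX^\vee$, and $(XY)^\vee=Y^\vee X^\vee$. In a ribbon category
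with braiding $c$ and twist $\theta$ we put $Q_{X,Y}=c_{Y,X}c_{X,Y}$, so that
\[
\theta_{XY}=Q_{X,Y}(\theta_X\otimes\theta_Y),\qquad
\theta_{X^\vee}=\theta_X^\vee,\qquad c_{X^\vee,Y^\vee}=c_{X,Y}^\vee .
\]

\section{Setup}\label{setup}

\subsection{The presentation}\label{presentation}

Let $\Lincat$ be the 2-category of finite abelian $k$-linear categories, right
exact linear functors and natural transformations, with the Deligne--Kelly product
$\boxtimes$. To define a symmetric monoidal 2-functor out of a presented 2-category,
it suffices to give images of the generators that satisfy the relations
\cite{SP14}. We write out what this means for $\Bord\to\Lincat$. The corresponding
pictures are in \cite[Section 2.2]{Lag25}.

The circle goes to a category $\cC$. The pants, copants, cup and cap go to functors
\[
T\colon\cC\boxtimes\cC\to\cC,\qquad R\colon\cC\to\cC\boxtimes\cC,\qquad
U\colon\Vecfd\to\cC,\qquad L\colon\cC\to\Vecfd .
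\]
We use the same letter for a generating 2-morphism and its image. There are
$\alpha,\lambda,\rho,\beta,\theta$, the anomaly $\xi\colon LU\Rightarrow LU$, and
\begin{gather*}
\eta\colon\id\Rightarrow RT,\qquad \epsilon\colon TR\Rightarrow\id,\qquad
\epsilon^\dagger\colon\id\Rightarrow TR,\qquad
\eta^\dagger\colon RT\Rightarrow\id,\\
\mu^\dagger\colon\id\Rightarrow UL,\qquad \nu^\dagger\colon LU\Rightarrow\id,
\qquad \mu\colon UL\Rightarrow\id .
\end{gather*}
Write $X\otimes Y=T(X\boxtimes Y)$. For $M\in\cC\boxtimes\cC$ put
$X\lact M=(T\boxtimes\id)(X\boxtimes M)$ and
$M\ract Y=(\id\boxtimes T)(M\boxtimes Y)$, so that $\alpha$ identifies
$T(X\lact M\ract Y)$ with $X\otimes T(M)\otimes Y$. For natural endomorphisms $a,b$
of $\id_\cC$ put
\[
H(a,b)=\epsilon\circ T(a\boxtimes b)R\circ\epsilon^\dagger\in\End(\id_\cC).
\]
This composite makes a hole in a cylinder, applies $a$ and $b$ to the two legs,
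and fills the hole.

\begin{definition}\label{relations}
The relations of $\Bord$ are the following.
\begin{itemize}
\item (Inverses, Monoidal, Balanced) The 2-morphisms
$\alpha,\lambda,\rho,\beta,\theta,\xi$ are invertible. The first five are the
associator, unitors, braiding and twist of a balanced monoidal structure with
product $T$ and unit $U$.
\item (Rigidity) We have $\psi_l=\phi_l^{-1}$ and $\psi_r=\phi_r^{-1}$, where
\begin{align*}
\phi_l&=R(X\otimes\epsilon_Y)\,\eta_{X\lact R(Y)}\colon X\lact R(Y)\to R(XY),
&\psi_l&=\eta^\dagger_{X\lact R(Y)}\,R(X\otimes\epsilon^\dagger_Y),\\
\phi_r&=R(\epsilon_X\otimes Y)\,\eta_{R(X)\ract Y}\colon R(X)\ract Y\to R(XY),
&\psi_r&=\eta^\dagger_{R(X)\ract Y}\,R(\epsilon^\dagger_X\otimes Y).
\end{align*}
\item (Ribbon) $L(\theta_X\otimes Y)=L(X\otimes\theta_Y)$.
\item (Adjoints) The pairs $(\eta,\epsilon)$, $(\epsilon^\dagger,\eta^\dagger)$ and
$(\mu^\dagger,\nu^\dagger)$ are the units and counits of adjunctions $T\dashv R$,
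$R\dashv T$ and $L\dashv U$.
\item (Pivotality) $L\,H(\id,\mu\mu^\dagger)\,U=\id=L\,H(\mu\mu^\dagger,\id)\,U$.
\item (Modularity) $H(\theta,\theta^{-1})=\mu\mu^\dagger=H(\theta^{-1},\theta)$.
\item (Anomaly) $L\,H(\id,\theta)\,U=\xi$.
\end{itemize}
In (Pivotality) and (Modularity), the second equation is the rotation of the first
about the $z$-axis.
\end{definition}

\subsection{Deligne products and bimodule functors}\label{bimodules}

From now on $\cC$ is a finite ribbon category and $T$ is induced by its tensor
product. We use the following standard properties of $\cC\boxtimes\cC$
\cite[Section 5]{Del90}. Restriction to the objects $X\boxtimes Y$ is an
equivalence from right exact functors to bilinear functors that are right exact in
each variable. Every object is a quotient of some $X\boxtimes Y$, and
\begin{equation}\label{homs}
\Hom(X\boxtimes Y,X'\boxtimes Y')=\Hom(X,X')\otimes_k\Hom(Y,Y').
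\end{equation}
The object $I=\one\boxtimes\one$ is simple. Since $k$ is perfect, a bilinear
functor that is exact in each variable induces an exact functor. In particular $T$
is exact.

The functor $T$ is also faithful. Indeed, if $M\neq0$ there is a non-zero morphism
$X\boxtimes Y\to M$. By duality there is a non-zero, hence monic, morphism
$I\to X'\lact M\ract Y'$, where $X',Y'$ are duals of $X,Y$. Then $\one$ embeds in
$X'\otimes T(M)\otimes Y'$, so $T(M)\ne0$. Being faithful, $T$ reflects
monomorphisms and epimorphisms, and hence isomorphisms.

The operations $\lact$ and $\ract$ make $\cC\boxtimes\cC$ a $\cC$-bimodule category
and $T$ a bimodule functor. We need two formal facts.
\begin{itemize}
\item[(B1)] Let $G,G'$ be right exact bimodule functors out of $\cC\boxtimes\cC$.
Every morphism $f\colon G(I)\to G'(I)$ extends uniquely to a bimodule
transformation $G\Rightarrow G'$. Its component at $X\boxtimes Y=X\lact I\ract Y$
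is $X\lact f\ract Y$, transported along the structure isomorphisms of $G$ and $G'$.
This follows from the universal property of $\boxtimes$.
\item[(B2)] If a bimodule functor has a right adjoint, then the mates of its
structure isomorphisms make the adjoint a lax bimodule functor, for which the unit
and counit are bimodule transformations \cite{Kel74}, \cite[Section 2.1]{DSPS19}.
For an adjunction $T\dashv R$, these mates are $\phi_l$ and $\phi_r$.
\end{itemize}

\subsection{Coends}

Consider a bilinear functor from $\cC^{op}\times\cC$ to a finite category, exact in
each variable. Its coend exists and is a finite colimit computed on a projective
generator \cite[Section 5.1]{KL01}, so exact functors preserve it. Let
$\F=\int^XX^\vee X$, with structure morphisms $i_X\colon X^\vee X\to\F$. It is a
Hopf algebra in $\cC$ \cite{Maj93,Lyu95a}, with unit $u=i_\one$ and with counit,
coproduct and product defined by
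\[
e\,i_X=\ev_X,\qquad
\Delta i_X=(i_X\otimes i_X)(X^\vee\otimes\coev_X\otimes X),\qquad
m(i_X\otimes i_Y)=i_{XY}(c_{X^\vee X,Y^\vee}\otimes Y).
\]
We will not need a formula for the antipode $S$. Every object has the natural
coaction
\[
\varrho_Y=(Y\otimes i_Y)(\coev_Y\otimes Y)\colon Y\to Y\F .
\]
The universal property of $\F$ gives a bijection $a\mapsto[a]$ from $\End(\id_\cC)$
to $\Hom(\F,\one)$, with
\begin{equation}\label{dictionary}
[a]\,i_X=\ev_X(X^\vee\otimes a_X),\qquad a_X=(X\otimes[a])\varrho_X .
\end{equation}

\subsection{Modular tensor categories and integrals}\label{integrals}

\begin{definition}
The category $\cC$ is \textbf{modular} if the pairing $\omega\colon\F\F\to\one$,
\[
\omega(i_X\otimes i_Y)=(\ev_X\otimes\ev_Y)(X^\vee\otimes Q_{X,Y^\vee}\otimes Y),
\]
is non-degenerate.
\end{definition}

The input of the construction in \cite{Lag25} is a modular category together with
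a normalized pair consisting of an integral $\Lambda\colon\one\to\F$ and a
cointegral $\Lco\colon\F\to\one$. Every modular category has such a pair
\cite[Sections 4.2 and 5.2]{KL01}. We use only the following three of its defining
equations:
\begin{equation}\label{data}
m(\F\otimes\Lambda)=\Lambda e,\qquad (\Lco\otimes\F)\Delta=u\Lco,\qquad
\Lco\Lambda=1 .
\end{equation}
Any $f\colon\F\to\one$ with $(f\otimes\F)\Delta=uf$ will be called a
\textbf{cointegral}. Define $\kappa\in\End(\id_\cC)$ and $p_\pm,\zeta\in k$ by
\[
[\kappa]=\Lco,\qquad p_\pm=[\theta^{\pm1}]\Lambda,\qquad
\zeta=\omega(\Lambda\otimes\Lambda).
\]
In \cite{Lag25} the scalar $\zeta$ is specified by
$\omega(\Lambda\otimes\F)=\zeta\Lco$. Composing with $\Lambda$ shows that it is the
same as ours.

\section{Construction of the TQFT}\label{construction}

\subsection{Values on generators}\label{assignment}

Fix $\cC,\Lambda,\Lco$ as in Section~\ref{integrals}, and a scalar
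$\D\in k^\times$. We recall the assignment $\Znc$ of \cite[Section 3.1]{Lag25}. The
circle goes to $\cC$, and
\[
T(X\boxtimes Y)=XY,\quad\ R(X)=\int^ZXZ^\vee\boxtimes Z,\quad\ 
U(V)=V\otimes\one,\quad\ L(X)=\Hom(X,\one)^* .
\]
These functors are right exact; for $R$, note that $R(X)\cong X\lact R(\one)$. Let
$j_{X,Z}\colon XZ^\vee\boxtimes Z\to R(X)$ be the structure morphisms. Then
$TR(X)=X\F$ and $T(j_{X,Z})=X\otimes i_Z$. The values on 2-morphisms are as
follows.

\begin{itemize}
\item $\alpha,\lambda,\rho,\beta,\theta$ are given by the ribbon structure of
$\cC$, and $\xi=\D^{-1}p_+\id$.
\item $\epsilon_X=X\otimes e$ and
$\eta_{X\boxtimes Y}=j_{XY,Y}\bigl((X\otimes\coev_Y)\boxtimes Y\bigr)$. We write
$\delta_M=T(\eta_M)$, so that $\delta_{X\boxtimes Y}=X\otimes\varrho_Y$.
\item $\epsilon^\dagger_X=\D^{-1}X\otimes\Lambda$, and $\eta^\dagger$ is determined
by
\begin{equation}\label{etadagger}
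T(\eta^\dagger_M)=
\D\,\bigl(T(M)\otimes\Lco m(S\otimes\F)\bigr)(\delta_M\otimes\F).
\end{equation}
\item $\mu^\dagger_X=\sum_r b_r^*\otimes b_r$, where $(b_r)$ is a basis of
$\Hom(X,\one)$ and $(b_r^*)$ is the dual basis. The map
$\nu^\dagger\colon\Hom(\one,\one)^*\to k$ is evaluation at $\id_\one$.
\item Let $\pi\colon P_\one\to\one$ be the projective cover, and let
$\iota\colon\one\to P_\one$ be determined by
$\Lco i_{P_\one}=\iota^\vee\otimes\pi$. Then $\mu$ is determined by
$\mu_{P_\one}=\D\,(\text{evaluation at }\pi)\otimes\iota$.
\end{itemize}
The existence and uniqueness of $\iota$, $\mu$ and $\eta^\dagger$ are part of what
we prove.

\begin{remark}
In \cite{Lag25}, $\eta$ and $\eta^\dagger$ are written as morphisms of
$\F$-comodules. There $M$ is identified with the comodule $(T(M),\delta_M)$ and $T$
with the forgetful functor, which gives the formulas above. Our $R,L,e,\pi,\iota$
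are called $T^R,U^L,\varepsilon,\varepsilon_\one,\eta_\one$ there.
\end{remark}

\subsection{Verifying the relations}\label{checking}

\begin{theorem}\label{main}
We have $\zeta=p_+p_-\neq0$. If $\D^2=\zeta$, then the assignment $\Znc$ is well
defined and satisfies the relations of Definition~\ref{relations}. It therefore
defines a symmetric monoidal 2-functor $\Bord\to\Lincat$, with $\xi^2=p_+/p_-$.
\end{theorem}

We first prove some lemmas, in which $\D\in k^\times$ is arbitrary. Define
$\sigma_Y\colon\F Y\to Y\F$ by
\begin{equation}\label{sigma}
\sigma_Y(i_Z\otimes Y)=(\ev_Z\otimes Y\F)(Z^\vee\otimes\varrho_{ZY})
=(Y\otimes i_{ZY})(\coev_Y\otimes Z^\vee ZY).
\end{equation}
The two expressions agree by the snake identity for $Z$. The first lemma is a form
of the braided commutativity of $\F$ (compare \cite{Maj93}). It is our only
computation with $m$ and $S$.

\begin{lemma}\label{lem-sigma}
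The morphism $\sigma_Y$ is invertible, and
\begin{align}
\sigma_Y(\Lambda\otimes Y)&=Y\otimes\Lambda,\label{slide}\\
(\Lco\otimes Y)\sigma_Y^{-1}&=
\bigl(Y\otimes\Lco m(S\otimes\F)\bigr)(\varrho_Y\otimes\F).\label{coslide}
\end{align}
\end{lemma}

\begin{proof}
Let $g=(Y\otimes m)(\varrho_Y\otimes\F)$. By the antipode axiom it has the inverse
$(Y\otimes m(S\otimes\F))(\varrho_Y\otimes\F)$, and
$g(Y\otimes\Lambda)=Y\otimes\Lambda$ by \eqref{data}. Dinaturality of $i$ along
$c_{Y,Z}$ rewrites the definition of the product as
\[
m(i_Y\otimes i_Z)
=i_{YZ}(c_{Y,Z}^\vee\otimes YZ)(Y^\vee\otimes c_{Y,Z^\vee}\otimes Z)
=i_{ZY}(Y^\vee\otimes c_{Y,Z^\vee Z}).
\]
Hence $g(Y\otimes i_Z)=(Y\otimes i_{ZY})(\coev_Y\otimes c_{Y,Z^\vee Z})$, which by
\eqref{sigma} says that $g=\sigma_Yc_{Y,\F}$. So $\sigma_Y$ is invertible, and both
equations follow from the naturality of $c$.
\end{proof}

\begin{lemma}\label{lem-right}
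The pair $(\eta,\epsilon)$ is an adjunction $T\dashv R$ of bimodule functors. The
structure isomorphisms of $R$ are $\phi_l$ and $\phi_r$, and they satisfy
$T(\phi_l)=\id$ and $T(\phi_r)=X\otimes\sigma_Y$.
\end{lemma}

\begin{proof}
By definition $T(\phi_r)=(X\otimes e\otimes Y\F)\,\delta_{R(X)\ract Y}$. Naturality
of $\delta$ along $j_{X,Z}\ract Y\colon XZ^\vee\boxtimes ZY\to R(X)\ract Y$ gives
\[
T(\phi_r)(X\otimes i_Z\otimes Y)
=(X\otimes\ev_Z\otimes Y\F)(XZ^\vee\otimes\varrho_{ZY}),
\]
so $T(\phi_r)=X\otimes\sigma_Y$. Naturality along $X\lact j_{Y,Z}$ gives in the
same way $T(\phi_l)=XY\otimes\sigma_\one=\id$.

For $Y=\one$ we have $\phi_r=R(\epsilon_X)\eta_{R(X)}$, and this is the identity
because $T$ is faithful. The other triangle identity is
$(Y\otimes e)\varrho_Y=\id$. Since $T$ reflects isomorphisms, $\phi_l$ and $\phi_r$
are invertible, and (B2) finishes the proof.
\end{proof}

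Part (1) of the next lemma is a special case of the usual comonadicity argument.

\begin{lemma}\label{lem-mu}\leavevmode
\begin{enumerate}
\item Every cointegral $f$ equals $T(\tilde f)$ for a unique
$\tilde f\colon R(\one)\to I$.
\item The morphism $\iota$ and the transformation $\mu$ exist and are unique, and
$\mu\mu^\dagger=\D\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism $\eta_I\colon I\to R(\one)$ is monic, since $T(\eta_I)=u$ is. The
endomorphism $h=R(f)\eta_{R(\one)}$ of $R(\one)$ satisfies
$T(h)=(f\otimes\F)\Delta=T(\eta_I)f$. As $T$ is faithful, the cokernel of $\eta_I$
kills $h$. So $h=\eta_I\tilde f$ for some $\tilde f$, and cancelling $u$ gives
$T(\tilde f)=f$. Uniqueness follows from faithfulness.

(2) Apply \eqref{homs} to
$\widetilde{\Lco}j_{\one,X}\colon X^\vee\boxtimes X\to\one\boxtimes\one$, and then
apply $T$. With $(b_r)$ a basis of $\Hom(X,\one)$, we obtain $a_r\colon\one\to X$
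such that
\begin{equation}\label{kappa}
\Lco i_X=\sum_r a_r^\vee\otimes b_r,\qquad\text{that is,}\qquad
\kappa_X=\sum_r a_rb_r .
\end{equation}
So the morphism $\mu_X\colon UL(X)\to X$ with components $\D a_r$ satisfies
$\mu_X\mu^\dagger_X=\D\kappa_X$. The morphism $\mu^\dagger_X$ is epic, because
$\one$ is simple and the $b_r$ are linearly independent. It follows that the $a_r$
are unique, and that $\mu$ is natural, since $\kappa$ and $\mu^\dagger$ are.

For $X=P_\one$ we take the basis $\{\pi\}$. Then \eqref{kappa} yields $\iota$, and
$\mu_{P_\one}$ has the prescribed value. This value determines $\mu$, because $UL$
is right exact and vanishes on the other indecomposable projectives.
\end{proof}

\begin{lemma}\label{lem-left}\leavevmode
\begin{enumerate}
\item There is a unique $\eta^\dagger$ satisfying \eqref{etadagger}, and
$(\epsilon^\dagger,\eta^\dagger)$ is an adjunction $R\dashv T$.
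\item $\psi_l=\phi_l^{-1}$ and $\psi_r=\phi_r^{-1}$.
\item Every cointegral $f$ equals $(f\Lambda)\Lco$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma~\ref{lem-right} and \eqref{slide} give
\begin{equation}\label{unit-bimodule}
T(\phi_l)(X\otimes\epsilon^\dagger_Y)=\epsilon^\dagger_{XY}
=T(\phi_r)(\epsilon^\dagger_X\otimes Y),
\end{equation}
which says that $\epsilon^\dagger$ is a bimodule transformation. Using (B1), let
$\eta^\dagger\colon RT\Rightarrow\id$ be the bimodule transformation with
$\eta^\dagger_I=\D\widetilde{\Lco}$. By Lemma~\ref{lem-right}, $T$ takes the
structure isomorphism $X\lact R(\one)\ract Y\to R(XY)$ to $X\otimes\sigma_Y$. Thus
\[
T(\eta^\dagger_{X\boxtimes Y})=\D\,X\otimes(\Lco\otimes Y)\sigma_Y^{-1}.
\]
By \eqref{coslide} this is \eqref{etadagger} for $M=X\boxtimes Y$, and the general
case follows by naturality and right exactness. Uniqueness holds because $T$ is
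faithful.

By (B1), the bimodule endomorphisms of $T$ form the space $\End(T(I))=k$. Taking
mates under the adjunction of Lemma~\ref{lem-right}, the bimodule endomorphisms of
$R$ are scalars too. The first triangle composite
$T\eta^\dagger\circ\epsilon^\dagger T$ is therefore a scalar, and evaluating at $I$
gives $\Lco\Lambda=1$. The second, $\eta^\dagger R\circ R\epsilon^\dagger$, is a
scalar $s$. By naturality of $\epsilon^\dagger$ and the first triangle identity,
\[
s\,\epsilon^\dagger=T\eta^\dagger R\circ TR\epsilon^\dagger\circ\epsilon^\dagger
=T\eta^\dagger R\circ\epsilon^\dagger TR\circ\epsilon^\dagger=\epsilon^\dagger .
\]
Since $\Lambda\neq0$, we get $s=1$.

(2) By (1), a morphism $h\colon R(A)\to M$ is determined by its transpose
$T(h)\epsilon^\dagger_A$. By their definition, $\psi_l$ and $\psi_r$ have transposes
$X\otimes\epsilon^\dagger_Y$ and $\epsilon^\dagger_X\otimes Y$. By
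\eqref{unit-bimodule}, so do $\phi_l^{-1}$ and $\phi_r^{-1}$.

(3) The morphisms $\tilde f$ and $(f\Lambda)\widetilde{\Lco}$ have the same
transpose $\D^{-1}f\Lambda$.
\end{proof}

We now put \eqref{slide} in the form of a handle slide. Let $f_V\colon XV\to X'V$
be natural in $V\in\cC$. Define $\hat f\colon X\F\to X'$ and the \textbf{closure}
$\langle f_V\rangle_V\colon X\to X'$ by
\[
\hat f(X\otimes i_Z)=(X'\otimes\ev_Z)(f_{Z^\vee}\otimes Z),\qquad
\langle f_V\rangle_V=\hat f(X\otimes\Lambda).
\]
Directly from the definition,
$\langle(a\otimes V)f_V(b\otimes V)\rangle_V=a\langle f_V\rangle_V\,b$ and
$\langle Y\otimes f_V\rangle_V=Y\otimes\langle f_V\rangle_V$.

\begin{lemma}[Handle slide]\label{lem-slide}
For every $Y\in\cC$ we have
$\langle f_{YV}\rangle_V=\langle f_V\rangle_V\otimes Y$.
\end{lemma}

\begin{proof}
Put $g_V=f_{YV}$. By \eqref{sigma}, naturality of $f$ along
$\coev_Y\otimes Z^\vee$, and the snake identity for $Y$,
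\begin{align*}
\hat g(X\otimes\sigma_Y)(X\otimes i_Z\otimes Y)
&=(X'Y\otimes\ev_{ZY})(f_{YY^\vee Z^\vee}\otimes ZY)
(X\otimes\coev_Y\otimes Z^\vee ZY)\\
&=(X'\otimes\ev_Z\otimes Y)(f_{Z^\vee}\otimes ZY).
\end{align*}
So $\hat g(X\otimes\sigma_Y)=\hat f\otimes Y$. Precompose with
$X\otimes\Lambda\otimes Y$ and use \eqref{slide}.
\end{proof}

We apply this to the following automorphisms of $XV$ and their closures:
\[
t_{X,V}=\theta_{XV}(X\otimes\theta_V^{-1})=Q_{X,V}(\theta_X\otimes V),\qquad
K^\pm_X=\langle t_{X,V}^{\pm1}\rangle_V .
\]
Both $K^+$ and $K^-$ are natural endomorphisms of $\id_\cC$. Since $\theta$ is
natural and $\theta_{Z^\vee}=\theta_Z^\vee$, we have
\begin{equation}\label{legs}
(X\otimes\ev_Z)(t_{X,Z^\vee}^{\pm1}\otimes Z)
=(X\otimes\ev_Z)(\theta_{XZ^\vee}^{\pm1}\otimes\theta_Z^{\mp1}).
\end{equation}
The last lemma is the only one that uses the non-degeneracy of $\omega$.

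\begin{lemma}\label{lem-kill}
We have $K^+=K^-=\zeta\kappa$ and $\zeta=p_+p_-\ne0$. Moreover,
$\ev_Y(\kappa_{Y^\vee}\otimes Y)=\Lco i_Y$ for all $Y\in\cC$.
\end{lemma}

\begin{proof}
\emph{Step 1: $[K^\pm]$ is a cointegral.} The hexagon axioms give
\[
t_{X,YV}=(c_{Y,X}\otimes V)(Y\otimes t_{X,V})(c_{X,Y}\otimes V).
\]
Take the closure of this equation and of its inverse. By Lemma~\ref{lem-slide} we
get $K^\pm_X\otimes Y=Q_{X,Y}^{\pm1}(K^\pm_X\otimes Y)$. So for $K=K^\pm$, with
either sign,
\[
Q_{X,Y}(K_X\otimes Y)=K_X\otimes Y .
\]
Let $h=([K]\otimes\F)\Delta$. Then
$h\,i_X=i_X(K_X^\vee\otimes X)=i_X(X^\vee\otimes K_X)$, so the previous equation
with $Y=W^\vee$ gives
\[
\omega(h\,i_X\otimes i_W)=[K]i_X\otimes\ev_W=\omega(u[K]i_X\otimes i_W).
\]
As $\omega$ is non-degenerate, $h=u[K]$.

\emph{Step 2: $K^\pm=p_+p_-\kappa$.} By Lemma~\ref{lem-left}(3) it suffices to
compute $[K^\pm]\Lambda$. Define $B^\pm\colon\F\F\to\one$ by
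\[
B^\pm(i_Z\otimes i_W)=(\ev_Z\otimes\ev_W)
(Z^\vee\otimes\theta^{\pm1}_{ZW^\vee}\otimes\theta_W^{\mp1}).
\]
By \eqref{legs}, $B^\pm(\F\otimes\Lambda)=[K^\pm]$. On the other hand,
\eqref{sigma} and \eqref{dictionary} give
$(\ev_Z\otimes Y)(Z^\vee\otimes\theta^{\pm1}_{ZY})
=(Y\otimes[\theta^{\pm1}])\sigma_Y(i_Z\otimes Y)$, so
\[
B^\pm(\F\otimes i_W)=
\ev_W\bigl((W^\vee\otimes[\theta^{\pm1}])\sigma_{W^\vee}\otimes\theta_W^{\mp1}\bigr).
\]
By \eqref{slide}, $B^\pm(\Lambda\otimes\F)=p_\pm[\theta^{\mp1}]$. Hence
$[K^\pm]\Lambda=B^\pm(\Lambda\otimes\Lambda)=p_+p_-$.

\emph{Step 3: $\zeta=p_+p_-\neq0$.} By \eqref{kappa} and $\theta_\one=\id$ we have
$\kappa\theta^{-1}=\kappa$. So
$\langle Q_{X,V}\rangle_V=K^+_X\theta_X^{-1}=p_+p_-\kappa_X$, which by
\eqref{dictionary} means $\omega(\F\otimes\Lambda)=p_+p_-\Lco$. The left side is
non-zero by non-degeneracy, and composing with $\Lambda$ gives $\zeta=p_+p_-$.

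\emph{Step 4: self-duality.} Naturality of $\theta$ along $\ev_Y\otimes V$ gives
\[
(\ev_Y\otimes V)\,t_{Y^\vee,YV}
=(\ev_Y\otimes\theta_V)(Y^\vee\otimes\theta_{YV}^{-1})
=(\ev_Y\otimes V)(Y^\vee\otimes t_{Y,V}^{-1}).
\]
By Lemma~\ref{lem-slide}, the closure of this equation is
$\ev_Y(K^+_{Y^\vee}\otimes Y)=\ev_Y(Y^\vee\otimes K^-_Y)$. Now divide by $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first claim is in Lemma~\ref{lem-kill}, and the assignment is well defined by
Lemmas~\ref{lem-mu} and~\ref{lem-left}. Unwinding the definition of $H$ gives
\begin{equation}\label{hole}
H(a,b)_X=\D^{-1}h(X\otimes\Lambda),\qquad\text{where}\qquad
h(X\otimes i_Z)=(X\otimes\ev_Z)(a_{XZ^\vee}\otimes b_Z).
\end{equation}
Assume $\D^2=\zeta$. We go through Definition~\ref{relations} in order.
\begin{itemize}
\item (Inverses, Monoidal, Balanced) We have $\xi^2=p_+^2/\zeta=p_+/p_-\neq0$, so
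$\xi$ is invertible. The other conditions are axioms of a ribbon category.
\item (Rigidity) This is Lemma~\ref{lem-left}(2).
\item (Ribbon) Any $g\colon XY\to\one$ can be written as $\ev_Y(g'\otimes Y)$ with
$g'\colon X\to Y^\vee$. Then
$g(\theta_X\otimes Y)=\ev_Y(\theta_{Y^\vee}g'\otimes Y)=g(X\otimes\theta_Y)$.
\item (Adjoints) The first two adjunctions are Lemmas~\ref{lem-right}
and~\ref{lem-left}(1). The transformations $\mu^\dagger$ and $\nu^\dagger$ are the
unit and counit of
$\Hom_k(L(X),V)\cong V\otimes_k\Hom(X,\one)\cong\Hom(X,U(V))$.
\item (Pivotality) Recall that $\mu\mu^\dagger=\D\kappa$, and take $X=\one$ in
\eqref{hole}. For $(a,b)=(\id,\D\kappa)$ we have $h=\D\Lco$ by the definition of
$\kappa$. For $(a,b)=(\D\kappa,\id)$ we have $h=\D\Lco$ by the last claim of
Lemma~\ref{lem-kill}. In both cases $H(a,b)_\one=\Lco\Lambda=1$.
\item (Modularity) By \eqref{hole}, \eqref{legs} and Lemma~\ref{lem-kill},
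\[
H(\theta^{\pm1},\theta^{\mp1})=\D^{-1}K^\pm=\D^{-1}\zeta\kappa=\D\kappa
=\mu\mu^\dagger .
\]
\item (Anomaly) By \eqref{hole},
$H(\id,\theta)_\one=\D^{-1}[\theta]\Lambda=\D^{-1}p_+$, which is the scalar
defining $\xi$.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{DGGPR22}

\bibitem[BDSV14]{BDSV14} B.~Bartlett, C.~L.~Douglas, C.~J.~Schommer-Pries and
J.~Vicary, \emph{Extended 3-dimensional bordism as the theory of modular objects},
arXiv:1411.0945.

\bibitem[BDSV15]{BDSV15} B.~Bartlett, C.~L.~Douglas, C.~J.~Schommer-Pries and
J.~Vicary, \emph{Modular categories as representations of the 3-dimensional bordism
2-category}, arXiv:1509.06811.

\bibitem[Bru00]{Bru00} A.~Brugui\`eres, \emph{Cat\'egories pr\'emodulaires,
modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann.
\textbf{316} (2000).

\bibitem[Del90]{Del90} P.~Deligne, \emph{Cat\'egories tannakiennes}, in: The
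Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990.

\bibitem[DR26]{DR26} M.~De Renzi, \emph{On the relation between non-semisimple
TQFTs}, arXiv:2609.31449.

\bibitem[DGGPR22]{DGGPR22} M.~De Renzi, A.~M.~Gainutdinov, N.~Geer,
B.~Patureau-Mirand and I.~Runkel, \emph{3-dimensional TQFTs from non-semisimple
modular categories}, Selecta Math. \textbf{28} (2022), arXiv:1912.02063.

\bibitem[DSPS19]{DSPS19} C.~L.~Douglas, C.~Schommer-Pries and N.~Snyder, \emph{The
balanced tensor product of module categories}, Kyoto J. Math. \textbf{59} (2019),
arXiv:1406.4204.

\bibitem[EGNO15]{EGNO15} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik,
\emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[FLP24]{FLP24} J.~Flake, R.~Laugwitz and S.~Posur, \emph{Frobenius monoidal
functors from ambiadjunctions and their lifts to Drinfeld centers},
arXiv:2410.08702.

\bibitem[GR20]{GR20} A.~M.~Gainutdinov and I.~Runkel, \emph{Projective objects and
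the modified trace in factorisable finite tensor categories}, Compos. Math.
\textbf{156} (2020), arXiv:1703.00150.

\bibitem[Kel74]{Kel74} G.~M.~Kelly, \emph{Doctrinal adjunction}, in: Category
Seminar, Lecture Notes in Math. 420, Springer, 1974.

\bibitem[Ker96]{Ker96} T.~Kerler, \emph{Genealogy of nonperturbative
quantum-invariants of 3-manifolds: the surgical family}, arXiv:q-alg/9601021.

\bibitem[KL01]{KL01} T.~Kerler and V.~Lyubashenko, \emph{Non-semisimple topological
quantum field theories for 3-manifolds with corners}, Lecture Notes in Math. 1765,
Springer, 2001.

\bibitem[Lag25]{Lag25} T.~Lagiotis, \emph{Non-compact 3d TQFT and
non-semisimplicity}, arXiv:2512.23698.

\bibitem[Lic93]{Lic93} W.~B.~R.~Lickorish, \emph{The skein method for
three-manifold invariants}, J. Knot Theory Ramifications \textbf{2} (1993).

\bibitem[Lyu95a]{Lyu95a} V.~Lyubashenko, \emph{Modular transformations for tensor
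categories}, J. Pure Appl. Algebra \textbf{98} (1995).

\bibitem[Lyu95b]{Lyu95b} V.~Lyubashenko, \emph{Invariants of 3-manifolds and
projective representations of mapping class groups via quantum groups at roots of
unity}, Comm. Math. Phys. \textbf{172} (1995).

\bibitem[Maj93]{Maj93} S.~Majid, \emph{Braided groups}, J. Pure Appl. Algebra
\textbf{86} (1993).

\bibitem[SP14]{SP14} C.~J.~Schommer-Pries, \emph{The classification of
two-dimensional extended topological field theories}, arXiv:1112.1000.

\bibitem[Shi17]{Shi17} K.~Shimizu, \emph{On unimodular finite tensor categories},
Int. Math. Res. Not. (2017), arXiv:1402.3482.

\bibitem[Vir06]{Vir06} A.~Virelizier, \emph{Kirby elements and quantum invariants},
Proc. London Math. Soc. \textbf{93} (2006), arXiv:math/0312337.

\end{thebibliography}

\end{document}
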